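# Thomassen's spanning bipartite subgraph problem: three colours always suffice, and two suffice up to exponential degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen conjectured in 1989 that every graph of sufficiently large connectivity has a spanning $k$-connected bipartite subgraph. For $k\ge3$, all previous general bounds require the connectivity to grow with the number of vertices. We prove two theorems in which the number of vertices plays no role. First, the conjecture holds with three colours in place of two: every $(3\cdot10^5k^6)$-connected graph has a spanning $k$-connected subgraph whose vertices split into an independent set and a small forest. Second, the conjecture itself holds for $K$-connected graphs of maximum degree at most $2^{K/(1500k)}$. The full conjecture remains open.

## 1. Introduction

Graphs are finite and simple. We write $\kappa$, $\delta$ and $\Delta$ for connectivity, minimum degree and maximum degree, and $\log=\log_2$.

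A maximum cut of a $(2k-1)$-edge-connected graph is $k$-edge-connected. Thomassen [10] conjectured a version for vertex-connectivity.

**Conjecture.** There is a function $f$ such that every $f(k)$-connected graph has a spanning $k$-connected bipartite subgraph.

The conjecture holds for $k\le2$ (see [14]). For general $k$ and an $n$-vertex graph $G$, the following is known.

- Delcourt and Ferber [4] showed that $\kappa(G)\ge10^{10}k^3\log n$ suffices.
- Yuster [14] improved this to $22k^2\log n$.
- Gutin, Hao and Zhou [7] improved it to $6(k-1)\log\frac n{k-1}$, for $2\le k\le n/2$.
- Christoph, Hunter and Sudakov [3] showed that if $\kappa(G)=\omega(\log n)$, then $G$ has a spanning bipartite subgraph of connectivity $\Omega(\kappa(G))$.

For a fixed connectivity, each of these results covers only finitely many graphs. The point of the conjecture is to remove the dependence on $n$. We do this in two settings.

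The first theorem applies to all graphs and uses one extra colour.

**Theorem 1.** Let $k\ge1$, and let $G=(V,E)$ be an $n$-vertex graph with $\kappa(G)\ge10k^3$ and $\delta(G)\ge3\cdot10^5k^6$. Then there are a set $U\subseteq V$ with $|U|\le n/(8k)$ and a forest $F\subseteq G[U]$ such that $F$, together with the edges between $U$ and $V\setminus U$, forms a spanning $k$-connected subgraph.

In particular, every $(3\cdot10^5k^6)$-connected graph has a spanning $k$-connected $3$-colourable subgraph.

The third colour is needed on at most $n/(16k)$ vertices.

The second theorem has the full bipartite conclusion, with $\log\Delta$ in place of $\log n$.

**Theorem 2.** Let $k\ge1$, and let $G$ have maximum degree $\Delta\ge2$. If $\kappa(G)\ge1500\,k\log\Delta$, then $G$ has a spanning $k$-connected bipartite subgraph.

Thus a $K$-connected counterexample must have a vertex of degree greater than $2^{K/(1500k)}$. A connected vertex-transitive graph of degree $r$ has connectivity at least $2r/3$ [12], so we also obtain the following.

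**Corollary 3.** There is an absolute constant $C$ such that, for $r\ge Ck\log(2k)$, every $r$-regular $r$-connected graph and every connected vertex-transitive graph of degree $r$ has a spanning $k$-connected bipartite subgraph.

We do not prove Thomassen's conjecture in full: the case of two colours and unrestricted degrees remains open. Also, when $k$ is large and $\log\Delta$ is comparable to $\log n$, the bound of [3] is better than Theorem 2.

### More than three colours

Spanning subgraphs with few colours were studied for edge-connectivity and for digraphs in [2]. For vertex-connectivity, Yuster [14, Proposition 3.2] showed that boundedly many colours suffice to keep almost all the connectivity, provided it is linear in $n$. A theorem of Mader removes that restriction. The argument is short and may be known.

Call an edge $e$ of a $k$-connected graph $H$ *$k$-critical* if $H-e$ is not $k$-connected.

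**Observation 4.** Let $r\ge2$. Every $k$-connected graph $G$ with $\delta(G)>rk/(r-1)$ has a spanning $k$-connected $2r$-colourable subgraph.

*Proof.* A maximum $r$-cut $Q$ has minimum degree greater than $k$. Let $H$ be a minimal $k$-connected graph with $Q\subseteq H\subseteq G$. All edges of $E(H)\setminus E(Q)$ are $k$-critical. Mader [9] proved that every cycle of $k$-critical edges contains a vertex of degree $k$, so these edges form a forest. Take the product of the $r$-colouring of $Q$ with a $2$-colouring of the forest. ∎

This product construction cannot use fewer than four colours. To reach three, we confine the forest to one side of the cut. Section 3 finds a suitable side $U$, and Section 4 finds the forest by matroid intersection. Section 5 proves Theorem 2 and can be read independently of Sections 3 and 4.

## 2. Notation and quoted results

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$, and let $N[A]=A\cup N(A)$. We write $K_S$ for the complete graph on $S$.

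We use the generic $k$-dimensional rigidity matroid as a substitute for $k$-connectivity. This idea comes from Jordán [8] and from Garamvölgyi, Jordán, Király and Villányi [6].

Let $|V|\ge k+1$. The rigidity matroid has ground set $E(K_V)$, and we denote its rank function by $\rho$. A graph $H$ on $V$ is *rigid* if $\rho(H)=\rho(K_V)$. We need only three facts. The first two are standard (see [13]), and the third is a theorem of Villányi [11].

- **(R1)** $\rho(K_S)\le k|S|$ for every $S\subseteq V$.
- **(R2)** Every rigid graph on $V$ is $k$-connected.
- **(R3)** Every $k(k+1)$-connected graph on $V$ is rigid.

We also use the following standard results.

**Matroid intersection** [5]. If $r_1,r_2$ are rank functions of matroids on $E_0$, then the largest common independent set has size $\min_{Y\subseteq E_0}\bigl(r_1(E_0\setminus Y)+r_2(Y)\bigr)$.

**Local lemma** (see [1]). Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $b$ of the others. If $ep(b+1)\le1$, then with positive probability none of them occurs.

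**Hoeffding's inequality.** If $X$ is a sum of independent variables $X_j\in[0,s_j]$, then for $a>0$ we have $\Pr(X\le\mathbb EX-a)\le\exp\bigl(-2a^2/\sum_js_j^2\bigr)$.

## 3. Light vertex covers

Call a set $U\subseteq V(G)$ *$(s,\varepsilon)$-light in $G$* if there are sets $P_u\subseteq N(u)$, for $u\in U$, such that $|P_u|\ge s$ and

$$\sum_{u\in U:\ w\in P_u}\frac1{|P_u|}\le\varepsilon\qquad\text{for every }w\in V(G).\tag{1}$$

In words, each vertex of $U$ spreads one unit of weight evenly over at least $s$ neighbours, and no vertex receives more than $\varepsilon$.

The union of an $(s,\varepsilon)$-light set and an $(s,\varepsilon')$-light set is $(s,\varepsilon+\varepsilon')$-light. Summing (1) over $w\in X$ gives

$$\sum_{u\in U}\frac{|P_u\cap X|}{|P_u|}\le\varepsilon|X|\qquad\text{for every }X\subseteq V(G).\tag{2}$$

In particular, $|U|\le\varepsilon|V(G)|$.

In this section $s,t,D$ are positive integers.

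**Lemma 5.** If $\delta(G)\ge t(D^2+1)$, then $G$ has a $(t,2/D)$-light set $Z$ such that every vertex outside $Z$ has at least $t$ neighbours in $Z$.

*Proof.* Start with $Z_1=\varnothing$. Call a vertex *unsatisfied* if it has fewer than $t$ neighbours in the current set $Z_1$. While some $z\notin Z_1$ has at least $tD$ unsatisfied neighbours, let $P_z$ be the set of those neighbours and add $z$ to $Z_1$. Each vertex lies in at most $t$ of the sets $P_z$. Hence the final set $Z_1$ is $(t,1/D)$-light.

Let $Z_2$ be the set of vertices that are unsatisfied at the end. For $u\in Z_2$ put $P_u=N(u)\setminus Z_1$, so that $|P_u|\ge tD^2$. Since the process has stopped, each vertex outside $Z_1$ has fewer than $tD$ neighbours in $Z_2$. Hence $Z_2$ is also $(t,1/D)$-light. Take $Z=Z_1\cup Z_2$. ∎

The next lemma uses the uncrossing of fragments, a method going back to Mader.

**Lemma 6.** Let $H$ be $s$-connected with $\delta(H)\ge s(2D+1)$. Then some $(s,1/D)$-light set in $H$ meets every $s$-critical edge.

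*Proof.* Let $n=|V(H)|$. By $s$-connectivity,

$$|N(Y)|\ge s\qquad\text{whenever }1\le|Y|\le n-s.\tag{3}$$

Call a nonempty vertex set $A$ a *witness* for a vertex $u$ if

- $|A|\le(n-s)/2$ and $|N(A)|=s$;
- $u\in N(A)$;
- $u$ has at most one neighbour outside $N[A]$.

Let $T$ be the set of vertices that have a witness.

*Step 1: $T$ meets every $s$-critical edge.* Let $e$ be $s$-critical. There is a set $S$ with $|S|\le s-1$ such that $H-e-S$ is disconnected. As $H-S$ is connected, $H-e-S$ has exactly two components. Call their vertex sets $B$ and $C$, where $|B|\le|C|$. Then $e=uv$ with $u\in B$ and $v\in C$.

Since $\deg u>s$, the set $A=B\setminus\{u\}$ is nonempty. Its neighbourhood lies in $S\cup\{u\}$ and separates $A$ from $C$. Therefore $N(A)=S\cup\{u\}$ and $|S|=s-1$. It follows that $|A|\le(n-s+1)/2-1$, and that $v$ is the only neighbour of $u$ outside $N[A]$. So $A$ is a witness for $u$.

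*Step 2: $T$ is light.* For $u\in T$, choose a smallest witness $A_u$ and put $P_u=N(u)\cap A_u$. The vertex $u$ has at most $s-1$ neighbours in $N(A_u)$ and at most one outside $N[A_u]$. Hence

$$|P_u|\ge\delta(H)-s\ge2sD.$$

It suffices to show that each vertex $w$ lies in at most $2s-1$ of the sets $P_u$.

Suppose that $w\in P_u\cap P_{u'}$ with $u\ne u'$. We claim that

$$u\in N(A_{u'})\quad\text{or}\quad u'\in N(A_u).\tag{4}$$

Write $A=A_u$, $A'=A_{u'}$ and $I=A\cap A'$. Since $w\in I$ and $|A\cup A'|\le n-s$, inequality (3) applies to both $I$ and $A\cup A'$. Thus

$$\begin{aligned}|I|+s\le|N[I]|&\le|N[A]\cap N[A']|\\&=|N[A]|+|N[A']|-|N[A\cup A']|\\&\le(|A|+s)+(|A'|+s)-(|A\cup A'|+s)=|I|+s.\end{aligned}$$

Equality holds throughout, so $|N(I)|=s$ and $N[I]=N[A]\cap N[A']$.

Both $u$ and $u'$ are adjacent to $w$. So if (4) fails, then $u\in A'$ and $u'\in A$. In that case all neighbours of $u$ lie in $N[A']$, and hence at most one lies outside $N[I]$. Also $u\in N(I)$, because $u$ is adjacent to $w$ and $u\notin A$. So $I$ is a witness for $u$, and minimality gives $I=A$. But then $u'\in A\subseteq A'$, contradicting $u'\in N(A')$. This proves (4).

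Now suppose $w$ lies in $P_u$ for $m\ge1$ different vertices $u$. Each set $N(A_u)$ contains at most $s-1$ vertices other than $u$. By (4), $\binom m2\le m(s-1)$, so $m\le2s-1$. ∎

Together, the two lemmas give a light vertex cover with no loss of connectivity.

**Proposition 7.** Let $G$ be $s$-connected with $\delta(G)\ge s(2D+1)(D^2+1)$. Then $G$ has an $(s,3/D)$-light set $U$ such that the edges meeting $U$ form a spanning $s$-connected subgraph.

*Proof.* Apply Lemma 5 with $t=s(2D+1)$ to obtain $Z$. The edges meeting $Z$ form a spanning subgraph $Q$ with $\delta(Q)\ge t$.

Let $H$ be a minimal $s$-connected graph with $Q\subseteq H\subseteq G$. Every edge of $E(H)\setminus E(Q)$ is $s$-critical in $H$. By Lemma 6, all these edges meet a set $T$ that is $(s,1/D)$-light in $H$, and hence in $G$. The set $U=Z\cup T$ is $(s,3/D)$-light and meets every edge of $H$. ∎

## 4. Replacing the edges inside a light set by a forest

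Let $H$ be a graph on $V$, and let $c\ge1$ be an integer. Call a set $A\subseteq V$ *$c$-weak* if

$$A\ne\varnothing,\qquad N[A]\ne V,\qquad|N(A)|<c.$$

**Lemma 8.** Let $L,X\subseteq V$ and $m\ge c$. Suppose that every $c$-weak set disjoint from $L$ contains at least $m$ vertices of $X$. Then some set $S$ with $|S|\le|L|+c|X|/m$ meets every $c$-weak set.

*Proof.* For any vertex sets $A$ and $B$,

$$N(A\setminus N[B])\subseteq(N(A)\setminus B)\cup(A\cap N(B)).$$

Adding the resulting size bound to its symmetric version gives

$$|N(A\setminus N[B])|+|N(B\setminus N[A])|\le|N(A)|+|N(B)|.\tag{5}$$

Start with $S=L$. While some $c$-weak set avoids $S$, choose a smallest one and add $c$ of its vertices to $S$. This is possible because $m\ge c$. Let $A_1,A_2,\dots$ be the chosen sets, in order. Each contains at least $m$ vertices of $X$, so it suffices to show that they are pairwise disjoint.

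Let $i<j$. The set $A_j$ was available at step $i$, so $|A_j|\ge|A_i|$. It also avoids $c$ vertices of $A_i$. Hence

$$|A_j\setminus A_i|\ge|A_i\setminus A_j|\ge c.$$

Both $N(A_i)$ and $N(A_j)$ have fewer than $c$ vertices, so $A_i\setminus N[A_j]$ and $A_j\setminus N[A_i]$ are nonempty. By (5), one of these two sets is $c$-weak. By the minimal choice at step $i$ or step $j$, it equals $A_i$ or $A_j$ respectively. In either case $A_i\cap A_j=\varnothing$. ∎

**Proposition 9.** Let $c=k(k+1)$ and $s=c(4k+1)$. Let $G_1$ be an $s$-connected graph on $V$, and let $U$ be $(s,\frac1{8k})$-light in $G_1$. Put $E_0=E(G_1[U])$ and $Q=E(G_1)\setminus E_0$. Then there is a forest $F\subseteq E_0$ such that $(V,Q\cup F)$ is rigid in dimension $k$.

*Proof.* Put $R=\rho(K_V)$. Consider two matroids on $E_0$.

- The first is obtained from the rigidity matroid by contracting $Q$. Its rank function is $r_1(Y)=\rho(Q\cup Y)-\rho(Q)$.
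- The second is the cycle matroid, with rank function $r_2$.

A common independent set of size $R-\rho(Q)$ is a forest of the required kind. By matroid intersection, it suffices to prove that

$$R-\rho(G_1-Y)\le r_2(Y)\qquad\text{for every }Y\subseteq E_0.\tag{6}$$

Fix $Y$. Let $H=G_1-Y$, and let $X\subseteq U$ be the set of endpoints of edges in $Y$. The graph $(X,Y)$ has no isolated vertices, so $r_2(Y)\ge|X|/2$.

Let the sets $P_u$ witness that $U$ is light, and define

$$L=\{x\in X:\ |P_x\cap X|\ge|P_x|/2\}.$$

By (2), $|L|\le|X|/(4k)$.

Let $A$ be a $c$-weak set of $H$ that is disjoint from $L$. We show that $|A\cap X|\ge4kc$.

First, $A\not\subseteq X$. Otherwise any $x\in A$ would have more than $s/2$ neighbours outside $X$ in $G_1$. The corresponding edges are not in $Y$, so $|N_H(A)|>s/2>c$, a contradiction.

Thus $A\setminus X$ is nonempty. No edge of $Y$ meets it, so

$$N_{G_1}(A\setminus X)\subseteq(A\cap X)\cup N_H(A).$$

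The set on the right therefore separates $A\setminus X$ from the nonempty set $V\setminus N_H[A]$ in $G_1$. As $G_1$ is $s$-connected, $|A\cap X|\ge s-c=4kc$.

Lemma 8 now gives a set $S$ that meets every $c$-weak set of $H$ and satisfies

$$|S|\le\frac{|X|}{4k}+\frac{|X|}{4k}=\frac{|X|}{2k}.$$

The graph $H\cup K_S$ is $c$-connected. Indeed, it has more than $c$ vertices. If deleting fewer than $c$ vertices left two distinct components, both would be $c$-weak in $H$. Both would then meet $S$, so they would be joined by an edge of $K_S$, which is impossible.

By (R3) and (R1),

$$R=\rho(H\cup K_S)\le\rho(H)+k|S|\le\rho(H)+|X|/2\le\rho(H)+r_2(Y).$$

This is (6). ∎

**Proof of Theorem 1.** Put $s=k(k+1)(4k+1)$ and $D=24k$. Then $s\le10k^3\le\kappa(G)$, and

$$s(2D+1)(D^2+1)\le10k^3\cdot49k\cdot577k^2<3\cdot10^5k^6\le\delta(G).$$

Proposition 7 gives an $(s,\frac1{8k})$-light set $U$ such that the edges meeting $U$ form a spanning $s$-connected subgraph $G_1$. In particular, $|U|\le n/(8k)$.

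Vertices of $U$ have the same neighbours in $G_1$ as in $G$, so $U$ is also $(s,\frac1{8k})$-light in $G_1$. Apply Proposition 9. The set $Q$ there consists exactly of the edges of $G$ between $U$ and $V\setminus U$. We obtain a forest $F\subseteq G[U]$ such that $(V,Q\cup F)$ is rigid, and hence $k$-connected by (R2).

Finally, use two colours on the forest $(U,F)$ and a third on $V\setminus U$. ∎

## 5. Two colours: proof of Theorem 2

We use the minimum-partition method of [4, 14] and an exponential potential, as in [7]. In those proofs $n$ enters twice: when the parts are coloured, and in the descent through small separators. Claims 1 and 2 below remove these two dependences.

The case $k=1$ is trivial, so let $k\ge2$. Put $d=\lceil90k\log\Delta\rceil$. Then

$$16d\le\kappa(G)\le\Delta.$$

### The partition

Call a partition of $V(G)$ *admissible* if each part either is a singleton, or has at least $d$ vertices and is spanned by a $k$-connected bipartite subgraph. Parts of the second kind are called *large*.

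Let $\{V_i:i\in I\}$ be an admissible partition with as few parts as possible. For a large part, fix a spanning $k$-connected bipartite subgraph $B_i$. For a singleton, let $B_i$ be the one-vertex graph. If $|I|=1$ we are done, so suppose that $|I|\ge2$.

Each $B_i$ has exactly two proper red–blue colourings, which we call its *states*. Once states have been chosen, an edge is *good* if its ends have different colours.

Minimality gives the following fact, as in [14].

**(M)** No two large parts are joined by a matching of size $2k-1$, and no singleton part has $2k-1$ neighbours in one large part.

Otherwise, a suitable choice of the two states would make at least $k$ of these edges good. Adding the good edges to the two graphs $B_i$ would give a $k$-connected bipartite graph, so the two parts could be merged.

For each $i\in I$ choose a set $E_i$ of edges leaving $V_i$:

- if $V_i$ is a singleton, take any $16d$ edges at its vertex;
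- if $V_i$ is large, take a matching of size $d$.

Such a matching exists. If it did not, König's theorem would give a set $C$ of fewer than $d$ vertices meeting all edges that leave $V_i$. Since $V_i\not\subseteq C$ and $G-C$ is connected, we would have $V(G)\setminus V_i\subseteq C$. Any other part would then be a singleton with more than $15d$ neighbours in $V_i$, contrary to (M).

We view the edges of $E_i$ as *arcs* sent by $i$, each received by the index of the part containing its other end. Each index sends at most $\Delta$ arcs. By (M), it sends at most $2k-2$ of them to any one index.

### Choosing the colouring

**Claim 1.** There are a nonempty set $W\subseteq I$, a choice of states, and sets $F_i$ for $i\in W$, such that:

- $F_i$ consists of good edges from $V_i$ to other parts indexed by $W$;
- if $V_i$ is large, then $F_i$ is a matching of size at least $d/8$;
- if $V_i$ is a singleton, then $|F_i|\ge2d$.

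*Proof.* For $X\subseteq I$, call $i\in I$ *$X$-heavy* if more than half of its arcs go to $X$.

**Case 1: every nonempty $X\subseteq I$ has a member that receives at most $\Delta^2$ arcs from $X$-heavy indices.**

Start with $X=I$. Repeatedly choose such a member $j$, select the arcs it receives from $X$-heavy indices, and remove $j$ from $X$.

Every index is heavy at the start and is not heavy at the end. At the first moment when $i$ is no longer heavy, at least half of its arcs go to removed indices, and all those arcs have been selected. We therefore obtain sets $E_i'\subseteq E_i$ of selected arcs with $|E_i'|\ge|E_i|/2$. Each index receives at most $\Delta^2$ selected arcs.

Choose all states independently and uniformly. Let $\mathcal A_i$ be the event that fewer than $|E_i'|/4$ arcs of $E_i'$ are good.

Condition on the state of $B_i$, and let $s_j\le2k$ be the number of arcs of $E_i'$ going to $j$. The numbers of good arcs going to different $j$ are independent. The $j$th lies in $[0,s_j]$ and has mean $s_j/2$. Since $\sum_js_j^2\le2k|E_i'|$, Hoeffding's inequality gives

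$$\Pr(\mathcal A_i)\le\exp\Bigl(-\frac{|E_i'|}{16k}\Bigr)\le\exp\Bigl(-\frac d{32k}\Bigr)\le\Delta^{-4}.$$

Each event is determined by at most $\Delta+1$ states, and each state affects at most $\Delta^2+1$ events. Since $\Delta\ge16$, we have $e(\Delta+1)(\Delta^2+1)\le\Delta^4$. By the local lemma, some choice of states avoids all the events.

Take $W=I$, and let $F_i$ be the set of good arcs in $E_i'$. Then $|F_i|\ge|E_i|/8$, as required.

**Case 2: for some nonempty $X\subseteq I$, every member of $X$ receives more than $\Delta^2$ arcs from $X$-heavy indices.**

Let $Y$ be the set of $X$-heavy indices outside $X$. The members of $X$ send at most $\Delta|X|$ arcs in total. So $Y$ sends more than $(\Delta^2-\Delta)|X|\ge\Delta^2|X|/2$ arcs to $X$.

Fix the states outside $Y$ arbitrarily. For each $i\in Y$, choose its state so that at least half of its arcs to $X$ are good. Let $a_i$ be the number of these good arcs. Then $a_i>|E_i|/4$ and

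$$a:=\sum_{i\in Y}a_i>\Delta^2|X|/4\ge4d\Delta|X|.$$

Keep only these $a$ arcs. They are distinct edges of $G$, because $X\cap Y=\varnothing$. Repeatedly delete, together with its remaining arcs,

- any $i\in Y$ that sends fewer than $a_i/2$ remaining arcs, or
- any $j\in X$ that receives fewer than $2d\Delta$ remaining arcs.

At most $a/2+2d\Delta|X|<a$ arcs are deleted. So the set $W\subseteq X\cup Y$ of surviving indices is nonempty.

For $i\in W\cap Y$, let $F_i$ be its remaining arcs. Then $|F_i|\ge|E_i|/8$.

Each $j\in W\cap X$ receives at least $2d\Delta$ remaining arcs. Since $G$ has maximum degree $\Delta$, the part $V_j$ is large, and these arcs contain a matching of size $d$. Let $F_j$ be this matching. ∎

### Extracting a $k$-connected union of parts

Fix $W$, the states and the sets $F_i$ from Claim 1.

**Claim 2.** Some union of at least two parts has at least $d$ vertices and is spanned by a $k$-connected bipartite subgraph.

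*Proof.* For $W'\subseteq W$ and $i\in W'$, let $\ell_i(W')$ be the number of edges of $F_i$ that go to parts not indexed by $W'$. Define

$$\Phi(W')=\sum_{i\in W'}\Bigl((3/2)^{\ell_i(W')/k}-1\Bigr).$$

A part that has lost no edges contributes zero, and this is what makes the argument independent of $n$. In particular, $\Phi(W)=0$.

Let $W'$ be a smallest nonempty subset of $W$ with $\Phi(W')\le2k\Delta$. For every $i\in W'$ we have $(3/2)^{\ell_i(W')/k}\le2k\Delta+1\le\Delta^2$. Hence

$$\ell_i(W')\le4k\log\Delta\le d/16.\tag{7}$$

Let $H$ be the graph on $\bigcup_{i\in W'}V_i$ formed by the graphs $B_i$ and by those edges of the sets $F_i$ that lie inside this union, for $i\in W'$. The chosen states colour $H$ properly, so $H$ is bipartite.

By (7), every $F_i$ with $i\in W'$ keeps at least one edge in $H$, and it keeps at least $d$ edges if $V_i$ is a singleton. Thus $|W'|\ge2$ and $|V(H)|\ge d>k$. It remains to show that $H$ is $k$-connected.

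Suppose that $H-S$ is disconnected for some $S$ with $|S|\le k-1$. Each part meets at most one component of $H-S$, because $B_i$ is $k$-connected or has one vertex. So we can choose a component $C$ such that the set

$$W''=\{i\in W':V_i\cap V(C)\ne\varnothing\}$$

accounts for at most half of the sum $\Phi(W')$, and hence for at most $k\Delta$. The set $W''$ is a nonempty proper subset of $W'$.

Call an edge *newly lost* if it belongs to $F_i$ for some $i\in W''$ and goes to a part indexed by $W'\setminus W''$. Every newly lost edge meets $S$, since otherwise both its ends would lie in $C$. This has two consequences.

1. Each $F_i$ with $i\in W''$ has at most $k-1$ newly lost edges. Indeed, $F_i$ is either a matching or a star whose centre is not in $S$.
2. At most $k\Delta$ indices in $W''$ have a newly lost edge. Indeed, at most $k\Delta$ edges meet $S$, and a newly lost edge has only one end in a part indexed by $W''$.

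By the first point, on passing from $W'$ to $W''$, an affected summand $x$ of the potential becomes at most $\frac32(x+1)-1=\frac32x+\frac12$. The other summands indexed by $W''$ do not change. By the second point,

$$\Phi(W'')\le\tfrac32k\Delta+\tfrac12k\Delta=2k\Delta.$$

This contradicts the choice of $W'$. ∎

Merging the parts given by Claim 2 yields an admissible partition with fewer parts, a contradiction. Hence $|I|=1$, and Theorem 2 follows. ∎
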